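\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}

\title[Universality of $\Ga$-actions]{The additive group is universal for Hilbert's fourteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a normal quasi-affine variety $U$ in characteristic zero, we construct a locally trivial action of the additive group on an affine space whose algebra of invariants is finitely generated if and only if $\cO(U)$ is. We deduce that no algorithm decides whether the kernel of a locally nilpotent derivation of a polynomial ring is finitely generated, even if a finite set of invariants separating all orbits is supplied. We also show that, up to smooth factors, the singularities of finitely generated kernels are exactly the normal quasi-Gorenstein singularities.\\

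\noindent{\bf Keywords:} Invariant theory, locally nilpotent derivations, Hilbert's fourteenth problem, separating invariants, undecidability.\\
{\bf AMS Classification:} 13A50, 13N15, 14R20, 03D35
\end{abstract}

\maketitle

\section{Introduction}

Suppose an algebraic group acts on an affine variety. There are two senses in which a finite list of invariants might be called complete. It may generate the algebra of all invariants, or it may merely distinguish any two points which some invariant distinguishes. A list of the second kind is a \emph{separating set}, and one always exists \cite[Theorem~2.3.15]{DKbook}. Whether there is a list of the first kind is Hilbert's fourteenth problem, and Nagata \cite{Nagata} showed that there need not be.

The smallest group for which the problem is delicate is the additive group $\Ga$ of a field $\kk$ of characteristic zero. Its actions on $\A^n$ correspond to the locally nilpotent derivations $D$ of $\kk[x_1,\ldots,x_n]$, and the algebra of invariants is $\ker D$. For linear actions the kernel is finitely generated, by the Maurer--Weitzenb\"ock Theorem. Generators are hard to find, but Elmer and Kohls \cite{EK} wrote down small separating sets for the indecomposable representations, and Dufresne, Elmer and Sezer \cite{DES} treated all representations. Finite generation fails for some nonlinear actions \cite{Roberts,DaF}, and Tevelev \cite{Tevelev} has recently shown that it fails for a linear action of $\Ga\times\Ga$.

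These examples leave open how to tell the two cases apart. Van den Essen's algorithm \cite{Essen} finds generators of $\ker D$ if finitely many suffice, and runs for ever otherwise. Derksen and Kemper \cite[Introduction, Problem~(2)]{DK} asked for an algorithm deciding finite generation for non-reductive groups. One might hope that actions of $\Ga$ on affine space are special enough to admit such a test, particularly when the orbits are as well behaved as possible.

\begin{Def}
An action of $\Ga$ on an affine variety $X$ is \emph{locally trivial} if $X$ is covered by stable affine open sets which are equivariantly isomorphic to products $Y\times\Ga$.
\end{Def}

We show that the hope is unfounded. Every instance of the most general form of Hilbert's problem for normal varieties is equivalent to an instance given by a locally trivial $\Ga$-action on an affine space, and within this class of actions the problem is undecidable.

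The results are stated in Section~2. Section~3 contains the key lemma, which transfers a valuation from a smooth affine variety to a polynomial ring without changing the completed Rees algebra, apart from adding variables. The derivations are constructed in Section~4. The undecidability theorem also requires a quasi-affine variety which encodes a given Diophantine equation, and we postpone its construction to Section~5.

\section{Background and statement of results}

Throughout, $\kk$ has characteristic zero and varieties are integral. Zariski's form of Hilbert's problem amounts to asking whether the algebra $\cO(U)$ of regular functions on a normal quasi-affine variety $U$ is finitely generated. The first counterexample is due to Rees \cite{Rees}. The algebra of invariants of any group acting on a normal affine variety has the form $\cO(U)$, and conversely every $\cO(U)$ is the algebra of invariants of $\Ga$ on some normal affine variety, see Winkelmann \cite{Win2}. That variety is as complicated as $U$. The point of our first theorem is that an affine space suffices.

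Over an algebraically closed field, call two points of varieties \emph{smoothly equivalent} if their completed local rings become isomorphic after adjoining finitely many power series variables to each.

\begin{Theorem}\label{Main}
Let $U$ be a normal quasi-affine variety over $\kk$. There is a locally nilpotent derivation $D$ of a polynomial ring $\kk[x_1,\ldots,x_n]$ with the following properties.
\begin{enumerate}
\item[(a)] The action is locally trivial, and makes $\A^n$ a principal $\Ga$-bundle over a quasi-affine variety. In particular, finitely many invariants separate all orbits.
\item[(b)] $\ker D$ is finitely generated if and only if $\cO(U)$ is.
\item[(c)] Suppose that $\kk$ is algebraically closed, that $\cO(U)$ is finitely generated, and that the smooth locus of $U$ has trivial canonical bundle. Then every closed point of $\Spec\cO(U)$ is smoothly equivalent to a point of $\Spec\ker D$.
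\end{enumerate}
For $\kk=\QQ$, the derivation and a finite separating set can be computed from $U$.
\end{Theorem}

\begin{Theorem}\label{Undecidable}
From a nonconstant polynomial $\Phi\in\ZZ[X_1,\ldots,X_k]$ one can compute a locally nilpotent derivation $D$ of a polynomial ring over $\QQ$, together with finitely many invariants separating all orbits, such that
\[
\ker D\text{ is finitely generated}\iff\Phi\text{ has a zero in }\ZZ^k.
\]
Hence no algorithm decides whether the kernel of a locally nilpotent derivation of a polynomial ring is finitely generated. Moreover, no computable function of $D$ bounds the degrees of generators of those kernels which are finitely generated.
\end{Theorem}

Thus the problem of Derksen and Kemper has no solution even for $\Ga$ acting on affine space, and the termination of van den Essen's algorithm is undecidable.

Recall that a normal singularity is \emph{quasi-Gorenstein} if its canonical module is free. The next result is an instance of ``Murphy's law'' in the sense of Vakil \cite{Vakil}.

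\begin{Cor}\label{Murphy}
Let $\kk$ be algebraically closed. A singularity is smoothly equivalent to a point of $\Spec\ker D$, for some locally nilpotent derivation $D$ of a polynomial ring with finitely generated kernel, if and only if it is normal and quasi-Gorenstein.
\end{Cor}

For example, the cone over an abelian surface yields a finitely generated kernel which is not Cohen--Macaulay. This never happens for linear actions. Since kernels are factorial, the corollary also says that every normal quasi-Gorenstein singularity lies on a factorial variety, up to a smooth factor. For surface singularities, Parameswaran and van Straten \cite{PvS} obtained factorial models without such a factor.

\begin{rem}
The counterexamples in \cite{Roberts,DaF} have fixed points, and we know of no earlier locally trivial counterexample on an affine space. As we recall it, finite generation is asserted in \cite{DF} for locally trivial actions on arbitrary factorial affine varieties. In that generality it fails for a simple reason. If $C$ is a kernel which is not finitely generated, and $f,g\in C$ are coprime with $C_f$ and $C_g$ finitely generated, then $C[r,s]/(fr+gs-1)$ with the derivation $g\partial_r-f\partial_s$ is a counterexample.
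\end{rem}

Our derivations have many variables, and we do not claim that they are triangular. We also make no claim about linear actions of larger unipotent groups.

\section{Dense polynomial subalgebras}

Call a variety $U$ \emph{framed} if it is smooth and $[\Omega_U]=(\dim U)[\cO_U]$ in the Grothendieck group $K_0(U)$. For affine $U$ this means that $\Omega_U$ is stably free. If $A$ is a domain with a $\ZZ$-valued valuation $w$, trivial on $\kk$, its \emph{Rees algebra} is
\[
\cR(A):=\bigoplus_{i\in\ZZ}\{f\in A: w(f)\ge-i\}\,t^i\subseteq A[t^{\pm1}].
\]
It is normal if $A$ is, and $t$ is a prime element of it.

\begin{Lemma}\label{Dense}
Let $A$ be the coordinate ring of a framed affine variety and $w$ a valuation on $A$. There are integers $c,N\ge0$ such that $A[\sigma_1,\ldots,\sigma_c]$ contains a polynomial ring $P$ over $\kk$ which is dense for the valuation
\[
w\Big(\sum f_\alpha\sigma^\alpha\Big):=\min_\alpha\big(w(f_\alpha)+N|\alpha|\big).
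\]
\end{Lemma}

The argument is a Newton approximation with bounded denominators, in the spirit of Elkik \cite{Elkik}.

\begin{proof}
Write $A=P/I$ with $P=\kk[z_1,\ldots,z_n]$. The module $I/I^2$ is stably free. After adding variables which map to zero, it has a basis represented by $s_1,\ldots,s_c\in I$. The conormal sequence splits, so there are $\theta_{il}\in A$ with $\sum_l\theta_{il}\,\partial s_j/\partial z_l=\delta_{ij}$ in $A$. Define
\[
\varphi:P\to A[\sigma],\qquad z_l\mapsto\bar z_l+\sum_i\theta_{il}\sigma_i .
\]
Then $\varphi(s_i)\equiv\sigma_i$ modulo $(\sigma)^2$. So $\varphi$ is \'etale along $\sigma=0$, and in particular injective.

For $f\in A$ let $\deg f$ be the least degree of a representative in $P$. Let $C$ bound the degrees of the coefficients of all $\varphi(z_l)$ and $\varphi(s_i)$. If $f\in P$ has degree $d$, then
\[
\varphi(fs^\alpha)=\bar f\sigma^\alpha+\sum_{|\beta|>|\alpha|}f_\beta\sigma^\beta,\qquad\deg f_\beta\le d+C(|\beta|-|\alpha|).
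\]
Now take an element of $A[\sigma]$ whose coefficients have degree at most $d$, and use this formula repeatedly to remove the terms of lowest order in $\sigma$. For any $r$ we obtain, modulo $\varphi(P)$, a sum of terms $f_\beta\sigma^\beta$ with $|\beta|\ge r$ and $\deg f_\beta\le d+C|\beta|$. Choose $C'\ge0$ with $w(\bar z_l)\ge-C'$ for all $l$, and let $N>CC'$. The remainder has valuation at least $r-C'd$, which tends to infinity with $r$.
\end{proof}

The next lemma is a special case of criteria going back to Onoda \cite{Onoda}. We include a constructive proof.

\begin{Lemma}\label{Descent}
Let $\cR\subseteq\cS$ be domains over $\kk$ and $0\ne t\in\cR$. Suppose that $\cR$ is normal, that $\cS$ and $\cR[1/t]$ are finitely generated, and that $\cR/t\cR\to\cS/t\cS$ is an isomorphism. Then $\cR$ is finitely generated.
\end{Lemma}

\begin{proof}
Choose a finitely generated subalgebra $\cR'\subseteq\cR$ which contains $t$, maps onto $\cS/t\cS$, and satisfies $\cR'[1/t]=\cR[1/t]$. Passing to its normalisation, we may assume it is normal. The dominant morphism $\Spec\cS\to\Spec\cR'$ is a closed immersion over $t=0$. It is therefore unramified along $t=0$, and hence \'etale there because the target is normal \cite[Exp.~I, Th\'eor\`eme~9.5]{SGA}. An \'etale closed immersion is open, so the kernel of $\cR'/t\cR'\to\cS/t\cS$ is generated by an idempotent.

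Lift this idempotent to $e\in\cR'$, so that $e-e^2=th$ with $h\in\cR'$. Then $e\in t\cR$, and we put $\cR'':=\cR'[e/t]$. Since $e/t=h+t(e/t)^2$, the map $\cR'/(t,e)\to\cR''/t\cR''$ is surjective. Thus $\cR''/t\cR''\to\cS/t\cS$ is injective, so $\cR''\cap t\cR=t\cR''$. As $\cR\subseteq\cR''[1/t]$, it follows that $\cR=\cR''$.
\end{proof}

\begin{Prop}\label{Transfer}
Let $U$ be a framed quasi-affine variety and $S=\cO(U)$. Choose nonzero $g_1,\ldots,g_p\in S$ with $U=\bigcup\Spec S[1/g_i]$. Let $\cS$ be either of the algebras
\[
S[r_1,\ldots,r_p,\tau_1,\ldots,\tau_c]\quad\text{and}\quad S[r_1,\ldots,r_p,\tau_1,\ldots,\tau_c,Y^{\pm1}],
\]
graded with $S$ in degree $0$, the $r_i$ and $Y$ in degree $1$, and the $\tau_i$ in degree $-N$. Put $t:=\sum g_ir_i$. For suitable $c$ and $N$ there is a graded subalgebra $\cR\subseteq\cS$ containing $t$ such that:
\begin{enumerate}
\item[(a)] $\cR[1/t]=P[t^{\pm1}]$ for a polynomial ring $P$ lying in degree zero.
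\item[(b)] $\cR/t^l\cR\to\cS/t^l\cS$ is an isomorphism for all $l$.
\item[(c)] Let $0\ne g\in S$ with $S[1/g]$ finitely generated, and let $\tilde g\in\cR$ be congruent to $g$ modulo $t$. Then $\cR[1/\tilde g]$ is finitely generated and $\cR=\cR[1/t]\cap\cR[1/\tilde g]$.
\item[(d)] $\cR$ is finitely generated if and only if $S$ is.
\end{enumerate}
\end{Prop}

\begin{proof}
We use Jouanolou's device \cite{Jouanolou}. The hypersurface $H=\{t=1\}$ in $U\times\A^p$ is framed. It is affine, since the $g_i$ generate the unit ideal of $\cO(H)$ and each set $\{g_i\neq0\}$ is affine. Scaling the $r_i$ identifies $\{t\ne0\}\subseteq U\times\A^p$ with $H\times\Gm$. The complement $\{t=0\}$ is a prime divisor, stable under scaling. The order along it restricts to a valuation $w$ on $A=\kk[H]$, and
\[
\cR(A)=\cO(U\times\A^p)=S[r_1,\ldots,r_p].
\]
In the second case we replace $A$ by $A[y^{\pm1}]$ with $w(\sum f_iy^i)=\min(w(f_i)-i)$. This adjoins $Y=yt$ and its inverse to the Rees algebra.

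Apply Lemma~\ref{Dense}. Then $\cS=\cR(A[\sigma])$ with $\tau_i=\sigma_it^{-N}$, and we set $\cR:=\cR(P)$. Part (a) is clear, and (b) follows from density. For (c), apply Lemma~\ref{Descent} to $\cR[1/\tilde g]\subseteq\cS[1/(g\tilde g)]$, and note that $t$ is prime in $\cR$ and does not divide $\tilde g$. One implication of (d) is the case $g=1$ of (c). The other holds because $S$ is a quotient of $\cS/t\cS$.
\end{proof}

\section{Construction of a derivation}

\begin{proof}[Proof of Theorem~\ref{Main}]
We modify $U$ twice, without affecting whether $\cO(U)$ is finitely generated, and then construct the action. Removing a closed subset of codimension at least two does not change $\cO(U)$, so we may assume $U$ is smooth.

\medskip
{\it 1st Step: $U$ may be assumed framed.} Every vector bundle on $U$ is generated by global sections. If the canonical bundle $\omega$ is nontrivial, choose by Bertini's theorem a nonzero section of $\omega^{-2}$ with smooth zero scheme. It defines a smooth double cover $U'=\Spec_U(\cO_U\oplus\omega)$ with trivial canonical bundle. The cover is irreducible, since otherwise $\omega$ would be trivial, and it is quasi-affine. As $\cO(U')$ is the integral closure of $\cO(U)$ in a quadratic extension, one is finitely generated exactly when the other is.

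So assume $\omega$ is trivial, and let $n=\dim U$. Outside a subset of codimension two, $n-1$ general sections of $\Omega_U$ are independent. After removing this subset we have an exact sequence $0\to\cO_U^{n-1}\to\Omega_U\to\cO_U\to0$, so $U$ is framed.

\medskip
{\it 2nd Step: $U$ may be assumed in addition to contain an affine space as an open subset.} Apply the version of Proposition~\ref{Transfer} with $Y$. Lift $Y^{\pm1}$ to $Y_\pm\in\cR_{\pm1}$. Then $1-Y_+Y_-\in t\cR_{-1}$, so $1\in\cR_1\cR_{-1}$. Hence $\cR_1$ is an invertible $\cR_0$-module with tensor powers $\cR_i$, and $\Spec\cR\to\Spec\cR_0$ is a principal $\Gm$-bundle. The section $t\in\cR_1$ is nonzero precisely on the affine space $\Spec P$.

Let $\tilde g\in\cR_0$ lift $g_1$, and consider the open subset
\[
U_1:=\Spec P\cup\Spec\cR_0[1/\tilde g]\subseteq\Spec\cR_0 .
\]
By Proposition~\ref{Transfer}(c) it is a quasi-affine variety, and $H^0(U_1,\cO(iE))=\cR_i$, where $E$ is the Cartier divisor $t=0$. The coordinate ring of $E$ is a polynomial ring over $S[1/g_1]$. So $E$ is smooth and irreducible, and $U_1$ is smooth. The section $Y_+$ trivialises $\cO_E(E)$, whence $[\cO(iE)]=[\cO]+i[\cO_E]$ in $K_0(U_1)$.

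Since $\Omega_{U_1}$ is trivial off $E$, its class differs from $(\dim U_1)[\cO]$ by a class supported on $E$. After we remove a proper closed subset of $E$, this difference is $a[\cO_E]$ for some $a\in\ZZ$. The line bundle
\[
U_2:=\Spec_{U_1}\bigoplus_{i\ge0}\cO(-iaE)
\]
is then framed, and its part over $\Spec P$ is an affine space. It is open in $\Spec\cO(U_2)$, which is a line bundle over $\Spec\cR_0$. Therefore the algebras $\cO(U_2)$, $\cR_0$, $\cR$ and $S$ are either all finitely generated or all not. We replace $U$ by $U_2$.

\medskip
{\it 3rd Step: a quasi-affine family of affine spaces.} Apply the version of Proposition~\ref{Transfer} without $Y$ to the new $U$, and reuse the notation. Let $F\subseteq\Spec\cS/t\cS$ be the preimage of the open affine space in $U$. It is a vector bundle over that space, and so is an affine space by the Quillen--Suslin Theorem.

Write the affine space in $U$ as a union of $l$ nonempty principal open subsets of $\Spec S$, and lift the functions defining them to $b_1,\ldots,b_l\in\cR$. Put
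\[
W_0:=\Spec\cR[1/t],\qquad W_i:=\Spec\cR[1/b_i],\qquad W:=W_0\cup\dots\cup W_l\subseteq\Spec\cR .
\]
By Proposition~\ref{Transfer}, $W$ is a quasi-affine variety with $\cO(W)=\cR$. The morphism $t:W\to\A^1$ is flat. Its fibre over $0$ is $F$, and over $\Gm$ it is a product with $\Spec P$.

\medskip
{\it 4th Step: an affine principal $\Ga$-bundle over $W$.} The model for this step is Winkelmann's free action on $\A^5$ \cite{Win1}. The subscheme $t^l=0$ of $W$ is affine, because $F$ is. Let $\Lambda$ be its coordinate ring. Each $b_i$ is a nonzerodivisor of $\Lambda$, and $\Lambda[1/b_i]=(\cR/t^l\cR)[1/b_i]$.

Choose $\xi_i\in\kk[F]$ with $\sum b_i\xi_i=1$, and lift them to $\Lambda$. We define recursively integers $K_i\ge0$ and elements $a_i\in\cR$ such that
\[
b_i^{K_i}\sum_{j<i}t^{j-1}\xi_j^{K_j+1}=a_i\quad\text{in }\Lambda,
\]
and we set $h:=\sum_{j=1}^lt^{j-1}\xi_j^{K_j+1}\in\Lambda$. Let $h_0=0$, and for $i\geq1$ let $h_i\in\kk[W_i]$ lift $h$. Glue the varieties $W_i\times\A^1$, with fibre coordinates $u_i$, by
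\[
u_i-u_j=(h_j-h_i)/t^l .
\]
The result is a principal $\Ga$-bundle $T\to W$ with a global function $u=h_i+t^lu_i$. Since $u\equiv h$ modulo $t^l$, the functions
\[
f_i:=(b_i^{K_i}u-a_i)/t^{i-1}
\]
are regular on $T$, and $f_i\equiv b_i^{K_i}\xi_i^{K_i+1}$ modulo $t$.

Put $e_i=b_i\xi_i\in\kk[F]$, so that $b_if_i\equiv e_i^{K_i+1}$. Because $\sum e_i=1$, these powers generate the unit ideal of $\kk[e_1,\ldots,e_l]$. By integrality they also generate the unit ideal of $\kk[e_1^{K_1+1},\ldots,e_l^{K_l+1}]$, which is a subring of $\cO(T)/t\cO(T)$. Hence $t,b_1,\ldots,b_l$ generate the unit ideal of $\cO(T)$. Their nonvanishing loci are affine, so $T$ is affine.

\medskip
{\it 5th Step: conclusion.} The algebra $\kk[T]$ is finitely generated and flat over $\kk[t]$, and all its fibres are polynomial rings in the same number of variables. By Asanuma's theorem \cite[Theorem~3.4 and Corollary~3.5]{Asanuma}, such an algebra becomes a polynomial ring over $\kk[t]$ after adjoining finitely many variables. So $T\times\A^m$ is an affine space for some $m$. Let $\Ga$ act on the first factor. The quotient is $W\times\A^m$, and the algebra of invariants is a polynomial ring over $\cR$. This proves (a) and (b). The coordinates of any locally closed embedding of $W\times\A^m$ in an affine space form a separating set.

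In the situation of (c), the first step leaves $\cO(U)$ unchanged. In Proposition~\ref{Transfer}, every closed point of $\Spec S$ lies under a closed point of $\Spec\cS$ with $t=0$, and there the completed local rings of $\cR$ and $\cS$ agree. All other changes consist of passing up or down a principal $\Gm$-bundle or a vector bundle. This proves (c).

Finally let $\kk=\QQ$, with quasi-affine varieties given by finitely many principal affine charts. The construction uses only these charts and finitely many global functions, and never generators of $\cO(U)$. The proof of Lemma~\ref{Dense} computes $N$ and all the required lifts. The proof of Lemma~\ref{Descent} computes the new charts. The remaining choices are a trivialisation of $\omega$ or a double cover, the subsets to be removed, the integer $a$, bases of conormal modules, the data of the fourth step, and the final isomorphism with its inverse. Each is specified by finitely many polynomials or integers, and the conditions required of them can be tested with Gr\"obner bases. Since valid choices exist, a simultaneous exhaustive search finds them.
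\end{proof}

\begin{proof}[Proof of Corollary~\ref{Murphy}]
A normal quasi-Gorenstein point has a normal affine neighbourhood with free canonical module, to which we apply Theorem~\ref{Main}(c). Conversely, $\ker D$ is factorial, so it is normal and its canonical module is free. Both properties are preserved by smooth equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Undecidable}]
Apply Theorem~\ref{Main} to the variety $U_\Phi$ of Lemma~\ref{Big} below. Undecidability follows from Matiyasevich's theorem \cite{Mat} that no algorithm decides whether $\Phi$ has an integer zero. Given a computable degree bound, we could find all invariants up to that degree by linear algebra, and test with one step of van den Essen's algorithm whether they generate $\ker D$. This would decide finite generation.
\end{proof}

\section{The existence of $U_\Phi$}

In this section $\kk=\QQ$, and the notation is independent of Sections 3 and 4.

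\begin{Lemma}\label{Big}
From a nonconstant $\Phi\in\ZZ[X_1,\ldots,X_k]$ one can compute a smooth quasi-affine variety $U_\Phi$ such that $\cO(U_\Phi)$ is finitely generated if and only if $\Phi$ has a zero in $\ZZ^k$.
\end{Lemma}

The algebra $\cO(U_\Phi)$ will consist of Laurent polynomials subject to linear inequalities on their exponents, and to divisibility conditions of the kind which define cluster varieties \cite{GHK}. The divisibility conditions transport one inequality along the orbit of a matrix group. The algebra will be finitely generated when finitely many of the transported inequalities imply the rest.

\subsection{A group of integer matrices}
For other undecidable problems about matrix groups, see \cite{BK}. Given a linear form $v=(v_1,\ldots,v_n)$, put $|v|:=\sum|v_i|$.

\begin{Lemma}\label{Group}
From $\Phi$ one can compute a nonzero integral linear form $v$ on some $\ZZ^n$, with all $|v_i|\le|v|/2$, and generators of a group $\Gamma\subseteq\SL_n(\ZZ)$, each written as a product of elementary matrices $I\pm2E_{ij}$, such that:
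\begin{enumerate}
\item[(a)] No nonzero vector has a finite $\Gamma$-orbit.
\item[(b)] If $\Phi$ has no integer zero, there is $0\ne d\in\ZZ^n$ with $v(\gamma d)\ge0$ for all $\gamma\in\Gamma$.
\item[(c)] If $\Phi$ has an integer zero, every real linear form is a nonnegative linear combination of the forms $v\circ\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\delta=\deg\Phi$ and $\Phi_0(X)=2^\delta\Phi(X/2)$. Using Euclidean norms on $\mathbb R^k$, compute an integer $C$ such that
\[
(\Phi_0(X)-\Phi_0(a))^2\le C(1+|X|^2)^\delta|X-a|^2\quad\text{whenever all }|X_i-a_i|\le1 .
\]
Define a polynomial in $2k$ variables by
\[
q(X,X'):=2\Phi_0(X)^2+2C(1+|X|^2)^\delta|X-X'|^2-1 .
\]
It lies in the lattice $L$ of integer polynomials of degree at most $2\delta+2$ in each variable. The group $\SL_2(\ZZ)^{2k}$ acts on $L$ by making a fractional linear substitution in each variable and multiplying by the $(2\delta+2)$th power of its denominator. Let $\Gamma$ be generated by the substitutions
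\[
\alpha_i:(X_i,X_i')\mapsto(X_i+2,X_i'+2),\qquad
\beta_i:(X_i,X_i')\mapsto\Big(\frac{X_i}{1+2X_i},\frac{X_i'}{1-2X_i'}\Big).
\]
We let $\Gamma$ act on the dual lattice of $L$ and take $v=q$. In the monomial basis, each generator is upper or lower unitriangular and congruent to $I$ modulo $2$. So it is a product of matrices $I\pm2E_{ij}$.

In the standard basis of $\mathfrak{sl}_2$, the elements $(e,e)$ and $(f,-f)$ generate $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Hence $\Gamma$ is Zariski dense in $\SL_2^{2k}$. The representation is irreducible and nontrivial, and (a) follows.

Every point in the orbit of $(0,0)$ under $\langle\alpha_i,\beta_i\rangle$ has the form $(a+\eta,a+\eta')$, with $a$ an even integer, $|\eta|,|\eta'|<1$ and $\eta\eta'\le0$. Indeed, $\beta_i$ fixes $(0,0)$. A nonzero power of $\alpha_i$ takes a point of this form with $a=0$ to a point $(\xi,\xi')$ of this form with $|\xi|,|\xi'|>1$. For $l\ne0$, the image of the latter under $\beta_i^l$ is
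\[
\big((2l+1/\xi)^{-1},\,(-2l+1/\xi')^{-1}\big),
\]
which has the stated form with $a=0$. It follows that at each point $(X,X')$ in the $\Gamma$-orbit of the origin there is $a\in(2\ZZ)^k$ with $|X_i-a_i|\le\min(1,|X_i-X_i'|)$ for all $i$. Then $q(X,X')\ge\Phi_0(a)^2-1$. Since $2\delta+2$ is even, evaluation at the origin satisfies (b).

If $\Phi$ has an integer zero, then $q(a,a)$ takes both signs on $(2\ZZ)^k$. Translate $q$ by $a$, apply $(\beta_1\cdots\beta_k)^l$ and divide by $(2l)^{2k(2\delta+2)}$. As $l\to\infty$ the result tends to $q(a,a)\prod(X_iX_i')^{2\delta+2}$. So the closed convex cone generated by $\Gamma q$ contains a line. By irreducibility it is the whole space, and then so is the cone itself. This gives (c).

Finally, replacing $\Gamma$ by $\Gamma\times\Gamma$ and $v$ by $(v,v)$ preserves (a)--(c) and ensures $|v_i|\le|v|/2$.
\end{proof}

\subsection{The algebra $R$}
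Form a simple graph, with at least five vertices, by attaching to a base vertex $o$ one cycle for each generator of $\Gamma$. Label the edges of the cycle with the elementary factors of that generator, inserting cancelling pairs if necessary. Each oriented edge $e=(b,c)$ then carries a matrix
\[
T_e(d)=d+2\ell_e(d)p_e ,
\]
where $\ell_e$ is a coordinate function, $\pm p_e$ is a standard basis vector, and $\ell_e(p_e)=0$. For the opposite edge $\bar e$ we take $\ell_{\bar e}=\ell_e$ and $p_{\bar e}=-p_e$. The closed paths at $o$ give the elements of $\Gamma$. In the maximum norm, $\|T_ed\|\le3\|d\|$.

Take variables $x_1,\ldots,x_n$, and a variable $y_b$ for each vertex $b$. A \emph{monomial} will mean a Laurent monomial $\mu=x^dy^a$ whose total degree in $y$ is an even number $2m$. We regard $d$, $a_b$ and $m$ as functions of $\mu$. For a vertex $b$ and an edge $e=(b,c)$ put
\[
\rho_b:=2m-a_b,\quad\rho:=\min_b\rho_b,\quad j_e:=2m-a_b-a_c,\quad h_e^\pm:=m\pm\ell_e(d)-10j_e .
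\]
With $u_e:=y_c/y_b$, define
\begin{align*}
\Psi_e(\mu)&:=\mu\,(1+x^{p_e}u_e)^{h_e^+}(1+x^{-p_e}u_e)^{h_e^-},\\
\sigma_e(\mu)&:=\mu\,(x^{p_e}u_e)^{h_e^+}(x^{-p_e}u_e)^{h_e^-}.
\end{align*}
Define $\Psi'_e$ and $\sigma'_e$ in the same way, with exponents $\max(h_e^\pm,0)$. The functions $j_e$ and $h_e^\pm$ vanish on both $x^{p_e}u_e$ and $x^{-p_e}u_e$. It follows that
\[
\sigma_{\bar e}\sigma_e=\mathrm{id},\qquad\Psi_e(\mu)=\Psi_{\bar e}(\sigma_e\mu),\qquad\Psi'_e(\mu)=\Psi'_{\bar e}(\sigma'_e\mu).
\]
Let $B_e^\pm$ be the span of all $\mu(1+x^{\pm p_e}u_e)^{\max(h_e^\pm,0)}$. These are algebras, graded by $(m,j_e,\ell_e)$ and independent of the orientation of $e$. As the two binomials are coprime, $A_e:=B_e^+\cap B_e^-$ is spanned by the $\Psi'_e(\mu)$.

Put $\varepsilon=1/100$. The \emph{constraints at $b$} are the inequalities
\[
\|d\|\le\varepsilon m+\rho_b,\qquad\text{and also}\quad v(d)\ge-|v|\rho_o\quad\text{if }b=o .
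\]
They hold whenever $m\geq 0$ and $\|d\|\le\rho_b$. A monomial is \emph{admissible} if all $a_b\ge0$ and it satisfies the constraints at every vertex.

\begin{Def}
Let $R$ be the algebra of those elements of $\bigcap_eA_e$ all of whose monomials are admissible. It is graded by $m$, with components $R_m$ of finite dimension and $R_0=\kk$.
\end{Def}

\begin{Lemma}\label{QA}
$R=\cO(U_\Phi)$ for an explicit smooth quasi-affine variety $U_\Phi$.
\end{Lemma}

\begin{proof}
List the linear forms $a_b$, $\varepsilon m+\rho_b\pm d_i$, $v(d)+|v|\rho_o$ and $-h_e^\pm$ as $\lambda_1,\lambda_2,\ldots$, counting each edge once. Put $B_i=B_e^\pm$ if $\lambda_i=-h_e^\pm$. Otherwise let $B_i$ be spanned by the monomials with $\lambda_i\ge0$. Then $R=\bigcap B_i$. Each $B_i$ is a Laurent polynomial ring over $\kk[z]$ or over $\kk[w^{\pm1},z^{-1},z(1+w)]$, and so is smooth and finitely generated.

For each $i$ there is a monomial $g_i$ on which $\lambda_i$ vanishes and all the other forms are positive. It suffices to give rational points with $m>0$, and the following will do. Unspecified exponents $a_b$ are taken equal.
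\begin{itemize}
\item For $a_b$, take $a_b=0$ and $d=0$.
\item For $\varepsilon m+\rho_b\pm d_i$, take $a_b$ slightly larger than the other exponents, and let $d_i=\mp(\varepsilon m+\rho_b)$ be the only nonzero coordinate of $d$. Here we use $|v_i|\le|v|/2$.
\item For $v(d)+|v|\rho_o$, take $d_i=-\operatorname{sign}(v_i)\rho_o$ for all $i$.
\item For $-h_e^\pm$, take $j_e=m/9$ and $a_b=a_c$, and let $\ell_e(d)=\pm m/9$ be the only nonzero coordinate of $d$.
\end{itemize}
Then $g_i\in R$ and $R[1/g_i]=B_i$. So $U_\Phi:=\bigcup\Spec B_i$ is open in $\Spec R$, and $\cO(U_\Phi)=R$.
\end{proof}

We record two observations. A \emph{correction at $b$ of order $r$} is a monomial
\[
x^{\delta}\prod_{c\ne b}(y_c/y_b)^{k_c}\qquad\text{with }k_c\ge0,\quad\sum k_c=r,\quad\|\delta\|\le r .
\]
Multiplication by a correction at $b$ preserves the constraints at $b$. Secondly, suppose that all exponents of $y$ in $\mu$ are nonnegative, and that $j_e\le m/2$ for an edge $e=(b,c)$. Then $\min(\rho_b,\rho_c)\le5m/4$, while $\rho_{b'}\ge3m/2$ at every other vertex. Hence, for such $\mu$,
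\begin{equation}\label{ends}
\rho=\min(\rho_b,\rho_c),\text{ and the constraints at $b$ and $c$ imply all the others.}
\end{equation}

\subsection{Formal solutions}
Fix $m>0$. Let $\hat B_b$ be the space of formal sums of monomials with this value of $m$ and with $a_c\ge0$ for $c\ne b$, having finitely many terms for each value of $\rho_b$. We call $\rho_b$ the \emph{order} of a term. Let $e=(b,c)$. Expansion in powers of $u_e$ makes $\Psi_e$ an automorphism of $\hat B_b$. Both $\Psi_e$ and its inverse multiply a monomial by $1$ plus a series of corrections of positive order.

The map $\sigma_e$ is multiplicative. It replaces $d$ by $T_ed$ and $a_b$ by $19j_e-a_c$, and keeps the exponents at vertices outside $e$. Thus
\begin{equation}\label{step}
\rho_c(\sigma_e\mu)=20\rho_b(\mu)-21a_c(\mu).
\end{equation}
Let $K_e$ be the set of monomials of $\hat B_b$ with $a_c\le19j_e$. Then $\sigma_e$ maps $K_e$ bijectively to $K_{\bar e}$. This extends to formal sums, since $j_e\le\rho_b\le20j_e$ on $K_e$.

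\begin{Def}
A \emph{formal solution} is a family $F_b\in\hat B_b$ such that, for each edge $e=(b,c)$, the series $G_e:=\Psi_e^{-1}F_b$ is supported on $K_e$ and $\sigma_eG_e=G_{\bar e}$.
\end{Def}

Every $F\in R_m$ gives a formal solution with all $F_b=F$. Indeed, $G_e$ and $G_{\bar e}$ are then Laurent polynomials related by $\sigma_e$, and they lie in $\hat B_b$ and $\hat B_c$ respectively. In any formal solution, the terms of order zero at different vertices correspond under the $\sigma_e$. By Lemma~\ref{Group}(a),
\begin{equation}\label{zero}
\text{the part of order zero is a scalar multiple of the family }(y_b^{2m})_b .
\end{equation}

For a path $w$ starting at $b$, write $\sigma_w$ and $T_w$ for the composites along $w$. The \emph{orbit} of a monomial $\mu$ at $b$ consists of the monomials $\sigma_w\mu$, each placed at the end of $w$. Call $\mu\in\hat B_b$ \emph{reduced} if no $\sigma_e$ with $e=(b,c)$ lowers its order. By \eqref{step} this means $a_c\le\frac{19}{21}\rho_b$ for all neighbours $c$.

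Let $\mu$ be reduced of order $s$, and follow a path without backtracking. The first step does not lower the order. After any such step, the exponent at the previous vertex is at least $\frac{19}{21}$ of the order. So the exponent at the next vertex is at most $\frac2{21}$ of it, and by \eqref{step} the next step multiplies the order by at least $18$. Thus each member of the orbit lies in $K_e$ for all edges $e$ leaving its vertex, and after $r\ge1$ steps the order $s_r$ satisfies
\begin{equation}\label{growth}
18^{r-1}s\le s_r\le20^rs .
\end{equation}
If $s>0$, at most one edge $e$ preserves the order of $\mu$. We then call $\sigma_e\mu$ the \emph{partner} of $\mu$. The only reduced members of the orbit are $\mu$ and its partner.

The next lemma provides an analogue of the Poincar\'e series on a cusp singularity \cite{Tsuchihashi}.

\begin{Lemma}\label{Theta}
Let $\mu$ be reduced at $b$ of positive order, or let $\mu=y_b^{2m}$. There is a formal solution $\vartheta_\mu$ which is a sum over the orbit of $\mu$, each member being multiplied by a positive integer plus a series of corrections of positive order.
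\end{Lemma}

\begin{proof}
We work on the universal cover of the graph in the first case, and on the graph itself in the second. Each vertex $w$ then carries a member $\mu_w$ of the orbit. We construct series $F_w$ and $G_{w,e}$, each equal to $\mu_w$ times a series of corrections with constant term $1$. We require that $G_{w,e}$ be supported on $K_e$, that $\sigma_eG_{w,e}=G_{w',\bar e}$ when $e$ leads from $w$ to $w'$, and that $F_w=\Psi_eG_{w,e}$.

Start with $F_w=G_{w,e}=\mu_w$, so that only the last condition can fail. Suppose that all errors $F_w-\Psi_eG_{w,e}$ involve only corrections of order at least $r\ge1$. Call a correction $\kappa$ of order $r$ \emph{short} for an edge $e$ with endpoint $c$ if $k_c\le r/2$. In that case $\mu_w\kappa\in K_e$, and by \eqref{step} the order of $\sigma_e\kappa$ exceeds $3r$. So $\sigma_e\kappa$ is a correction at $c$. We may therefore add a multiple of $\mu_w\kappa$ to $G_{w,e}$, and its image to $G_{w',\bar e}$, and the only change in order $r$ is to the coefficient of $\mu_w\kappa$ in the error at $(w,e)$.

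Consider a term $\alpha\mu_w\kappa$ of that error with $\kappa$ of order $r$. If $\kappa$ is short for $e$, add the term to $G_{w,e}$ as described. Otherwise $\kappa$ is short for every other edge $e'$ at $w$, and we subtract the term from $F_w$ and, in the same way, from all these $G_{w,e'}$. Doing this for all such terms changes each series by finitely many terms and removes all errors of order $r$. Now pass to the limit, and sum the $F_w$ lying over each vertex of the graph. The sums converge by \eqref{growth}.
\end{proof}

\subsection{Leading monomials}
For a Laurent polynomial $F$, let $\rho(F)$ be the least value of $\rho$ on its monomials. Let $Q_b$ be the set of admissible monomials $\mu$ with $\rho(\mu)=\rho_b(\mu)$ such that:
\begin{enumerate}
\item[(Q1)] for each edge $e=(b,c)$, the monomial $\sigma'_e\mu$ is admissible and $\rho_c(\sigma'_e\mu)\ge\rho_b(\mu)$;
\item[(Q2)] each member of the orbit of $\mu$ satisfies the constraints at its vertex.
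\end{enumerate}
Since $\rho_c(\sigma_e\mu)\ge\rho_c(\sigma'_e\mu)$, condition (Q1) implies that $\mu$ is reduced.

\begin{Lemma}\label{Upper}
If $F\in R_m$ and $\mu$ is a monomial of $F$ with $\rho_b(\mu)=\rho(F)$, then $\mu\in Q_b$.
\end{Lemma}

\begin{proof}
We may assume $m>0$. Let $e=(b,c)$. The $(j_e,\ell_e)$-component of $F$ containing $\mu$ is a product $G\cdot\Psi'_e(\mu)/\mu$ of Laurent polynomials. As $\mu$ has the lowest degree in $y_c$ within this component, it occurs in $G$. The Newton polytope of a product is the sum of those of the factors, so the exponent of $\sigma'_e\mu$ lies in the Newton polytope of $F$. The conditions in (Q1) are linear inequalities which hold on that polytope, and (Q1) follows.

Next consider any formal solution whose terms have least order $s>0$. A term of order $s$ at some vertex also occurs in each $G_e$ there, so its image occurs in $G_{\bar e}$. Hence it is reduced, and its partner, if it has one, occurs with the same coefficient. We can therefore remove all terms of order $s$ by subtracting finitely many multiples of the series in Lemma~\ref{Theta}. For $s=0$ we use \eqref{zero}. In this way we obtain a convergent expansion
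\[
F=\sum_i\alpha_i\vartheta_{\mu_i},\qquad\alpha_i\ne0,
\]
in which the orbits of the $\mu_i$ are disjoint and one of them contains $\mu$.

Suppose some member of these orbits at a vertex $c$ violates the constraints at $c$, and choose one of least order. It is not the product of another member with a correction of positive order, as corrections preserve the constraints. So it occurs in $F$, a contradiction. This proves (Q2).
\end{proof}

\begin{Lemma}\label{Lower}
For each $\mu\in Q_b$ there is $F\in R$ with $\rho(F)=\rho_b(\mu)$ whose only term with $\rho_b=\rho_b(\mu)$ is $\mu$.
\end{Lemma}

\begin{proof}
Assume $m>0$. Call an admissible monomial \emph{loose} for an edge $e$ if $j_e\ge\varepsilon m$ and the exponent at one end of $e$ is at most $j_e$. Call it \emph{central} for $e$ if $j_e\ge\varepsilon m$ and the exponents at both ends exceed $j_e$. A monomial which is central for $e$ satisfies $\rho>2j_e$. It is loose for every other edge $e'$, and $j_{e'}>j_e$. Here edges are unoriented.

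\medskip
{\it Completing loose monomials.} We claim that for $\nu$ loose for $e$ there is a combination $\Theta_e\nu$ of monomials central for $e$, with the same value $j=j_e(\nu)$, such that $\nu+\Theta_e\nu\in A_e$.

Orient $e=(b',c)$ so that $a_c\le j$. Then $\rho_{b'}(\nu)\le2j$ and $\|d\|\le3j$. If both $h_e^\pm\le0$, take $\Theta_e\nu=0$. Otherwise $m>7j$. Let $\Omega=\Psi'_e(\nu)/\nu$, a polynomial in $u_e$ of degree $h$, say. According as both or only one of the $h_e^\pm$ are positive, we have $2m-h=20j$ or $2m-h\ge m+7j$. In either case $2m-h\ge14j$. Let $\Omega^*$ be the sum of the terms of degree at most $j$ in the power series $\Omega^{-1}$, and put
\[
\Theta_e\nu:=\nu\Omega\Omega^*-\nu .
\]
Each monomial of $\Theta_e\nu$ is $\nu$ times a correction at $b'$, and has $a_c>j$. It is also a correction at $c$ times a monomial $\nu_1$ of $\sigma'_e(\nu)\Omega^*$. Such a $\nu_1$ has $\|d\|\le10j$ and $\rho_c\ge2m-h-2j\ge12j$. Hence the monomials of $\Theta_e\nu$ satisfy the constraints at $c$ and have $a_{b'}\ge11j$. By \eqref{ends} they are admissible, which proves the claim.

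Now suppose that $f$ is a combination of admissible monomials and that, for every $e$, we can write $f=f_e+f'_e$, where $f_e\in A_e$ and $f'_e$ is a combination of monomials of $f$ which are loose for $e$. Define
\[
E_e^{1}:=\Theta_ef'_e,\qquad E_e^{r+1}:=\Theta_e\sum_{e'\ne e}E_{e'}^{r},\qquad F:=f+\sum_{e,r}E_e^{r}.
\]
The sum is finite, because the relevant value of $j$ increases at each step and is at most $2m$. For every $e$,
\[
F=f_e+(1+\Theta_e)\Big(f'_e+\sum_r\sum_{e'\ne e}E_{e'}^{r}\Big)\in A_e ,
\]
so $F\in R$. Each $\Theta_e$ strictly increases $\rho$, so $\rho(F-f)>\rho(f)$. It therefore suffices to find such an $f$ with $\rho(f)=s:=\rho_b(\mu)$ whose only term with $\rho_b=s$ is $\mu$.

\medskip
{\it 1st Case: $j_e(\mu)\ge\varepsilon m$ for all edges $e$ at $b$.} Since $a_b$ is the largest exponent, $\mu$ is loose for all edges not at $b$. If it is loose for all edges, take $f=\mu$. Otherwise it is central for some $e=(b,c)$, and we take $f=\Psi'_e(\mu)\in A_e$. If $f=\mu$, we are done. If not, then
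\[
10j_e<m+\|d\|\le(2+\varepsilon)m+j_e/2,
\]
so $j_e<m/2$. Each monomial of $f$ is $\mu$ times a correction at $b$, and also $\sigma'_e\mu$ times a correction at $c$. By (Q1), its exponents at both $b$ and $c$ are at least $a_c(\mu)$. By \eqref{ends} it is admissible, with $\rho\ge s$. So it is central for $e$ and loose for all other edges, as required.

\medskip
{\it 2nd Case: $j_e(\mu)<\varepsilon m$ for some edge $e$ at $b$.} Then $s<m$, as $\mu$ is reduced. If $s=0$, then (Q2) bounds the orbit of $d$, so $d=0$ by Lemma~\ref{Group}(a). Thus $\vartheta_\mu=(F_c)_c$ is defined. By (Q2), all terms of $F_c$, and of the $G_e$ with $e$ starting at $c$, satisfy the constraints at $c$. They have order at least $s$, and $\mu$ is the only monomial of order $s$ in $F_b$. We normalise its coefficient to $1$.

For any edge $e=(c,c')$, the series $G_e$ has finitely many terms with $j_e<\varepsilon m$. These satisfy $\|d\|\le\varepsilon m+20j_e$, and so $h_e^\pm\ge(1-31\varepsilon)m>0$. Applying $\Psi_e$ to their sum gives an element $f_e\in A_e$. It is the part with $j_e<\varepsilon m$ of both $F_c$ and $F_{c'}$. In particular its exponents of $y$ are nonnegative, and by \eqref{ends} its monomials are admissible, with $\rho\ge s$.

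If such a monomial also has $j_{e'}<\varepsilon m$, then $e$ and $e'$ share a vertex, and so its coefficients in $f_e$ and $f_{e'}$ agree. Let $f$ be the sum of all terms occurring in some $f_e$, each taken once. A monomial of $f-f_e$ has $j_e\ge\varepsilon m>j_{e'}$ for some $e'$, and is therefore loose for $e$. Finally, a term of $f$ with $\rho_b=s<m$ must come from an edge at $b$. So it is a term of $F_b$, and equals $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Big}]
By Lemma~\ref{QA} we must decide when $R$ is finitely generated. Filter $R$ by the ideals $\{\rho\ge s\}$. Taking the terms with $\rho_b=s$ defines an injective homomorphism of algebras
\[
\gr R\longrightarrow\prod_b\kk[Q_b].
\]
By Lemmas~\ref{Upper} and~\ref{Lower}, its image in each factor is exactly the span $\kk[Q_b]$ of $Q_b$. In particular, each $Q_b$ is a monoid.

Suppose that $\Phi$ has an integer zero, and fix $b$. By Lemma~\ref{Group}(c), there are finitely many paths $w$ from $b$ to $o$ for which the forms $v\circ T_w$ positively span all linear forms. For a reduced monomial at $b$, the constraints at the ends of these paths, together with \eqref{growth}, give
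\[
\|d\|\le C\rho_b
\]
for some constant $C$. After $r$ steps without backtracking, the exponent of $x$ then has norm at most $3^rC\rho_b$, while the order is at least $18^{r-1}\rho_b$. So the constraints at the ends of all sufficiently long paths follow automatically, and (Q2) reduces to finitely many linear inequalities.

The maps $\sigma'_e$ are piecewise linear on exponents. Thus $Q_b$ is the set of lattice points in a finite union of rational polyhedral cones, and it is a finitely generated monoid by Gordan's lemma. The finitely generated algebra $\prod_b\kk[Q_b]$ is generated as a $\gr R$-module by the idempotents of its factors. By the Artin--Tate lemma, $\gr R$ is finitely generated. The filtration is finite on each $R_m$, so $R$ is finitely generated too.

Suppose instead that $\Phi$ has no integer zero, and take $d_0$ as in Lemma~\ref{Group}(b). Choose distinct vertices $c,c'\ne o$. We claim that for each $l\ge1$ the monomial
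\[
\mu=x^{ld_0}\,y_o^{2m-2}\,y_c\,y_{c'}
\]
lies in $Q_o$ once $m$ is large. It is reduced of order $2$. The constraint involving $v$ holds along its orbit by the choice of $d_0$. The other constraints hold by \eqref{growth}, since for large $m$ we have $l\|d_0\|\le\varepsilon m$ and $3^rl\|d_0\|\le\varepsilon m+2\cdot18^{r-1}$ for all $r\ge1$. For large $m$ and each edge $e$ at $o$, we also have $h_e^\pm>0$, so $\sigma'_e\mu=\sigma_e\mu$ is $\mu$ times a correction at $o$. The admissibility of $\mu$ and (Q1) now follow from \eqref{ends}.

By Lemma~\ref{Lower}, elements of $R$ therefore contain monomials with $\rho_o=2$ and $\|d\|$ arbitrarily large. On the other hand, by \eqref{zero}, every monomial with $\rho_o=0$ in an element of $R$ has $d=0$. If $R$ were finitely generated, there would be a constant $C$ with $\|d\|\le C\rho_o$ for all monomials of the generators, and hence for all monomials of elements of $R$. So $R$ is not finitely generated.
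\end{proof}

\begin{thebibliography}{99}

\bibitem{Asanuma} T. Asanuma, Polynomial fibre rings of algebras over Noetherian rings, \emph{Invent. Math.} 87 (1987), 101--127.

\bibitem{BK} E. Breuillard and G. Kocharyan, Undecidability of the stabilizer and zero-in-the-corner problems for matrix groups, arXiv:2403.14875.

\bibitem{DaF} D. Daigle and G. Freudenburg, A counterexample to Hilbert's fourteenth problem in dimension 5, \emph{J. Algebra} 221 (1999), 528--535.

\bibitem{DKbook} H. Derksen and G. Kemper, \emph{Computational Invariant Theory}, Springer, 2002.

\bibitem{DK} H. Derksen and G. Kemper, Computing invariants of algebraic group actions in arbitrary characteristic, arXiv:0704.2594.

\bibitem{DF} J. K. Deveney and D. R. Finston, $G_a$ invariants and slices, \emph{Comm. Algebra} 30 (2002), 1437--1447.

\bibitem{DES} E. Dufresne, J. Elmer and M. Sezer, Separating invariants for arbitrary linear actions of the additive group, arXiv:1302.0639.

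\bibitem{Elkik} R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, \emph{Ann. Sci. \'Ecole Norm. Sup.} 6 (1973), 553--603.

\bibitem{EK} J. Elmer and M. Kohls, Separating invariants for the basic $\Ga$-actions, arXiv:1011.2169.

\bibitem{Essen} A. van den Essen, An algorithm to compute the invariant ring of a $G_a$-action on an affine variety, \emph{J. Symbolic Comput.} 16 (1993), 551--555.

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, Birational geometry of cluster algebras, \emph{Algebr. Geom.} 2 (2015), 137--175.

\bibitem{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Jouanolou} J.-P. Jouanolou, Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique, in: Lecture Notes in Math. 341, Springer, 1973, 293--316.

\bibitem{Mat} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

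\bibitem{Nagata} M. Nagata, On the 14-th problem of Hilbert, \emph{Amer. J. Math.} 81 (1959), 766--772.

\bibitem{Onoda} N. Onoda, Subrings of finitely generated rings over a pseudo-geometric domain, \emph{Japan. J. Math.} 10 (1984), 29--53.

\bibitem{PvS} A. J. Parameswaran and D. van Straten, Algebraizations with minimal class group, \emph{Internat. J. Math.} 4 (1993), 989--996.

\bibitem{Rees} D. Rees, On a problem of Zariski, \emph{Illinois J. Math.} 2 (1958), 145--149.

\bibitem{Roberts} P. Roberts, An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem, \emph{J. Algebra} 132 (1990), 461--473.

\bibitem{Tevelev} J. Tevelev, Hilbert's 14th problem for $\Ga\times\Ga$, arXiv:2612.09366.

\bibitem{Tsuchihashi} H. Tsuchihashi, Higher dimensional analogues of periodic continued fractions and cusp singularities, \emph{T\^ohoku Math. J.} 35 (1983), 607--639.

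\bibitem{Vakil} R. Vakil, Murphy's law in algebraic geometry: badly-behaved deformation spaces, \emph{Invent. Math.} 164 (2006), 569--590.

\bibitem{Win1} J. Winkelmann, On free holomorphic $\mathbb C$-actions on $\mathbb C^n$ and homogeneous Stein manifolds, \emph{Math. Ann.} 286 (1990), 593--612.

\bibitem{Win2} J. Winkelmann, Invariant rings and quasiaffine quotients, \emph{Math. Z.} 244 (2003), 163--174.

\end{thebibliography}
\end{document}
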